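\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\overline{\kk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfs}{\mathsf{s}}

\title[Relations in one-dimensional topological theories]{One-dimensional topological theories with defects: defining relations and Karoubi envelopes}
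\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair $\alpha$ of noncommutative power series defines a one-dimensional topological theory with defects and a monoidal category $\mcC_\alpha$. For rational series, Im and Khovanov identified the Karoubi envelope of $\mcC_\alpha$ with that of a Frobenius--Brauer category modulo negligible morphisms. We determine these negligible morphisms, and we do so for all series, rational or not, over any field. Every relation in $\mcC_\alpha$ follows from the relations with at most two boundary points and from explicit symmetrizer and antisymmetrizer relations attached to certain minimal idempotents. For rational series over an algebraically closed field we deduce the dimensions of all state spaces and classify the Karoubi envelopes up to tensor equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

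A multiplicative function on closed $n$-manifolds determines, through the universal construction~\cite{BHMV}, a linear category in which a combination of cobordisms is zero whenever all its closures evaluate to zero. This definition does not tell us what the relations are. There is a bilinear form to analyze for each boundary, and new relations may keep appearing as the boundary grows.

In dimension one the cobordisms carry defects labelled by letters of an alphabet. An evaluation $\alpha$ then consists of two noncommutative power series, one for intervals and one for circles, and it gives a category $\mcC_\alpha$, see~\cite{Kh}. When both series are rational, Im and Khovanov~\cite{IK} extract from $\alpha$ a symmetric Frobenius algebra $\mcK$ and prove an equivalence of Karoubi envelopes
\begin{equation}\label{eq_IK}
 \Kar(\mcC_\alpha)\ \simeq\ \Kar(\mcC_{\mcK}).
\end{equation}
Here $\mcC_\mcK$ is the Frobenius--Brauer category $\mcC'_\mcK$ (see also~\cite{MS}) modulo its negligible ideal. That ideal is not computed in~\cite{IK}.

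It is known for $\mcK=\kk$, by the theory of trace identities~\cite{Ra,Pr} in characteristic $0$ and by~\cite{BEEO,CEN} in characteristic $p$. Evaluations for which an antisymmetrizer is negligible are pseudocharacters~\cite{Ta}, and they are studied from this viewpoint in~\cite{IKO}. For one letter, no inner endpoints and characteristic $0$, Meir~\cite{Me} obtains products of Deligne categories from the evaluations that can be realized in an abelian tensor category. Related product decompositions of two-dimensional theories appear in~\cite{KOK}.

\vspace{0.1in}

In Section~\ref{sec_relations} we compute the negligible ideal in the Brauer category of any algebra $R$ with a nondegenerate symmetric trace. There is no restriction on the field or on the dimension of $R$. Over an algebraically closed field the answer is as follows. The ideal is generated by symmetrizers and antisymmetrizers on strands labelled by idempotents $e$ such that $eRe=\kk e$ and the trace of $e$ is an integer (Theorem~\ref{thm_main}). This gives a presentation of $\mcC_\alpha$ for every evaluation $\alpha$ (Theorem~\ref{thm_alpha}). The main difficulty is that an infinite-dimensional algebra has no dual bases and need not have any nontrivial idempotents. We produce idempotents from a negligible morphism by an argument with operators of finite rank.

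Section~\ref{sec_karoubi} returns to rational evaluations, over an algebraically closed field. There \eqref{eq_IK} becomes
\[
 \Kar(\mcC_\alpha)\ \simeq\ \mcC'_{\mcK_0}\boxtimes\mcG_{t_1}\boxtimes\dots\boxtimes\mcG_{t_s}.
\]
The first factor is a Frobenius--Brauer category with no further relations, and $\mcK_0$ includes all nonsemisimple blocks of $\mcK$. The other factors are semisimple categories attached to general linear groups. We obtain the dimensions of all state spaces (Theorem~\ref{thm_rational}). Finally, we prove a converse to \eqref{eq_IK} and decide exactly when two rational evaluations have equivalent Karoubi envelopes (Theorem~\ref{thm_class}).

\section{Defining relations for an arbitrary evaluation}\label{sec_relations}

Let $\kk$ be a field of characteristic $p\ge 0$. An element of $\kk$ is called an \emph{integer} if it lies in the image of $\Z$. Tensor functors are $\kk$-linear and symmetric monoidal. We write $\Kar$ for the additive Karoubi envelope.

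\subsection{Decorated cobordisms and Brauer categories of trace algebras}

In a rigid symmetric $\kk$-linear category with $\End(\one)=\kk$, a morphism $f:X\to Y$ is \emph{negligible} if $\Tr(gf)=0$ for all $g:Y\to X$. Negligible morphisms form a tensor ideal.

Let $\Sigma$ be a set. An \emph{evaluation} $\alpha=(\alpha_\I,\alpha_\circ)$ is a pair of $\kk$-valued functions, on words and on circular words in $\Sigma$. Let $\mcV_\alpha$ be the category whose objects are finite sign sequences and whose morphisms are linear combinations of oriented one-cobordisms with $\Sigma$-labelled defects. Their components are arcs, which join two boundary points, and half-intervals, which have one inner endpoint. Floating intervals and circles created by composition are evaluated by $\alpha_\I$ and $\alpha_\circ$.

The category $\mcC_\alpha$ is the quotient of $\mcV_\alpha$ by negligible morphisms. Its \emph{state spaces} are $A(\varepsilon)=\Hom_{\mcC_\alpha}(\one,\varepsilon)$, and $\alpha$ is \emph{rational} if $\dim A(+-)<\infty$.

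\vspace{0.1in}

By a \emph{trace algebra} we mean a unital $\kk$-algebra $R$ with a linear form $\tau$ such that the pairing $\tau(ab)$ is symmetric and nondegenerate. Finite-dimensional trace algebras are the symmetric Frobenius algebras. The main example is
\[
 R_\alpha:=\End_{\mcC_\alpha}(+)\cong A(+-),\qquad \tau=\Tr .
\]
If $f\in R$ is an idempotent, then $fRf$ is a trace algebra. Ideals are two-sided. The orthogonal complement $Q^\perp$ of an ideal $Q$ is an ideal, and nondegeneracy gives
\begin{equation}\label{eq_perp}
 QQ^\perp=Q^\perp Q=0 .
\end{equation}

The \emph{Brauer category} $\mcC'_R$ also has sign sequences as objects. A hom space is a direct sum over all oriented matchings of the boundary points, and a matching with $n$ arcs contributes $R^{\otimes n}$. Thus each arc carries a label from $R$. Labels multiply under composition, and circles are evaluated by $\tau$. A tensor functor out of $\mcC'_R$ is given by a dualizable object with an action of $R$ whose trace is $\tau$. Denote by $\mcC_R$ the quotient of $\mcC'_R$ by negligible morphisms.

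For a subspace $C\subset R$ put $W_n(C)=\bigoplus_{\sigma\in\Sym_n}C^{\otimes n}\sigma$. Then $W_n(R)=R^{\otimes n}\rtimes\Sym_n$ is the endomorphism algebra of $+^n$. Let $N_n(C)$ be the space of negligible elements of $W_n(C)$, and $N_n=N_n(R)$. Bending strands shows that a tensor ideal of $\mcC'_R$ is determined by its intersections with the algebras $W_n(R)$. For an idempotent $f$ we have $W_n(fRf)=f^{\otimes n}W_n(R)f^{\otimes n}$. So an element of this algebra is negligible in $\mcC'_R$ if and only if it is negligible in $\mcC'_{fRf}$.

\subsection{Division idempotents and the list of relations}

Call an idempotent $e$ of an algebra $R$ a \emph{division idempotent} if $eRe$ is a finite-dimensional division algebra. For a trace algebra $R$, let $S$ be the ideal generated by all division idempotents. The following lemma is a version of Litoff's theorem on rings with minimal one-sided ideals.

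\begin{lemma}\label{lem_socle}
If $e$ is a division idempotent of a trace algebra $R$, then $Re$ is a simple module. Every finite subset of $S$ lies in $fRf$ for some finite sum $f$ of orthogonal division idempotents. Such an algebra $fRf$ is finite-dimensional and semisimple, and $S\cap S^\perp=0$.
\end{lemma}

\begin{proof}
For $0\ne x\in Re$ choose $y$ with $\tau(yx)\neq0$. Then $eyx$ is a nonzero element of $eRe$, so $e\in Rx$. Hence $Re$ is simple, and likewise $eR$. By Schur's lemma, $fRf\cong\End_R(Rf)^{\mathrm{op}}$ is finite-dimensional and semisimple for $f$ as in the statement.

Given such an $f$ and $a\in Re$, suppose that $a'=(1-f)a\ne0$. Choose $y\in eR(1-f)$ with $ya'=e$. Then $e'=a'y$ is a division idempotent orthogonal to $f$, and $(f+e')a=a$. Thus $f$ can be enlarged so that $fa=a$. In the same way it can be enlarged so that $bf=b$ for a given $b\in eR$. These equalities survive further enlargements, and the products $ab$ span $S$. This proves the second assertion. The last one holds because the trace pairing is nondegenerate on $fRf\subset S$.
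\end{proof}

Division idempotents $e,e'$ are \emph{equivalent} if $Re\cong Re'$. Then the objects $(+,e)$ and $(+,e')$ of $\Kar(\mcC'_R)$ are isomorphic. If $e,e'$ are not equivalent, then $eRe'=0$.

Let $e$ be a division idempotent and let $F$ be the center of $D=eRe$. Let $\theta:D\to\kk$ be the reduced trace followed by the field trace of $F/\kk$. We call $e$ \emph{integral with parameter $t$} if $\tau|_D=t\theta$ for an integer $t\in\kk$. In that case $t\ne0$ and $\theta$ is nondegenerate. Take dual bases $\{x_l\},\{y_l\}$ of $D$ for $\theta$. Put $g=\sum_l x_l\otimes y_l$, and write $g_{ij}$ for $g$ placed on strands $i,j$. In the algebra $W_n(D)$, whose unit is $e^{\otimes n}$, define
\[
 \sfa_n(e)=\prod_{i=1}^{n-1}g_{i,i+1}^2\prod_{j=2}^n\Big(1-\sum_{i<j}g_{ij}\,(i\,j)\Big),\qquad
 \sfs_n(e)=\prod_{i=1}^{n-1}g_{i,i+1}^2\prod_{j=2}^n\Big(1+\sum_{i<j}g_{ij}\,(i\,j)\Big).
\]

Suppose that $D=\kk e$, as is always the case for algebraically closed $\kk$. Then $e$ is integral exactly when $t=\tau(e)$ is an integer. Moreover $\sfa_n(e)=e^{\otimes n}\sfa_n$ and $\sfs_n(e)=e^{\otimes n}\sfs_n$, where
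\[
 \sfa_n=\sum_{\sigma\in\Sym_n}\mathrm{sgn}(\sigma)\,\sigma,\qquad \sfs_n=\sum_{\sigma\in\Sym_n}\sigma .
\]

\begin{theorem}\label{thm_main}
Let $R$ be a trace algebra of any dimension over any field. The negligible ideal of $\mcC'_R$ is generated, as a tensor ideal, by the morphisms
\begin{equation}\label{eq_relations}
 \sfa_{m+1}(e)\ \text{ for $e$ with parameter } m,\qquad \sfs_{m+1}(e)\ \text{ for $e$ with parameter } -m .
\end{equation}
Here $e$ runs over integral idempotents up to equivalence, and $m$ runs over $\Z_{>0}$, with $m<p$ if $p>0$. In particular, $\mcC'_R=\mcC_R$ if and only if $R$ has no integral idempotents.
\end{theorem}

Each class of integral idempotents thus contributes one relation if $p=0$ and two if $p>0$. The proof occupies Sections~\ref{subsec_rank}--\ref{subsec_division}. We first deduce a presentation of $\mcC_\alpha$.

Let $\overline{\mcV}_\alpha$ be the quotient of $\mcV_\alpha$ by the tensor ideal generated by the negligible morphisms $\one\to+$, $+\to\one$ and $+\to+$. The endomorphism algebra of $+$ in this quotient is $R_\alpha$, so there is a tensor functor $\Phi:\mcC'_{R_\alpha}\to\overline{\mcV}_\alpha$.

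\begin{theorem}\label{thm_alpha}
For every evaluation $\alpha$, the category $\mcC_\alpha$ is the quotient of $\overline{\mcV}_\alpha$ by the tensor ideal generated by the images of the morphisms \eqref{eq_relations} for $R=R_\alpha$.
\end{theorem}

\begin{proof}
A cobordism from $+^n$ to $+^n$ has equally many half-intervals at the top and at the bottom. Pair them up and regard each pair as an element of $R_\alpha$. This shows that $\Phi$ is surjective on $\End(+^n)$. It preserves traces, so it maps $N_n$ onto the space of negligible endomorphisms of $+^n$.

By Theorem~\ref{thm_main}, it remains to see that these endomorphisms generate the negligible ideal of $\overline{\mcV}_\alpha$. Any morphism can be bent into a morphism $+^a\to+^b$. If $\alpha_\I=0$, all half-intervals vanish in $\overline{\mcV}_\alpha$, and the morphism is zero unless $a=b$. If $\alpha_\I\ne0$, then $\one$ is a retract of $+$, so both $+^a$ and $+^b$ are retracts of $+^{\max(a,b)}$.
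\end{proof}

\begin{example}
Let $\Sigma=\{a\}$, and suppose that $\sum_n\alpha_\I(a^n)T^n$ is not a rational function. Then $A(\pm)=\kk[a]$. The algebra $\End_{\mcV_\alpha}(+)=\kk[a]\oplus(A(+)\otimes A(-))$ acts faithfully on $A(+)$, so it equals $R_\alpha$. A division idempotent maps to zero in the quotient $\kk[a]$. It is therefore equivalent to an idempotent $e$ that factors through $\one$. The parameter of $e$ is $1$, and its relations already hold in $\mcV_\alpha$. Hence $\mcC_\alpha=\mcV_\alpha$, for every choice of $\alpha_\circ$.
\end{example}

\subsection{Partial closures and operators of finite rank}\label{subsec_rank}

An \emph{elementary operator} on an algebra $B$ is a map $y\mapsto\sum_{j=1}^l a_jyb_j$ with $a_j,b_j\in B$. The algebra is \emph{semiprime} if it has no nonzero ideal of square zero, or equivalently if $cBc\ne0$ for all $c\neq0$. The next lemma belongs to the circle of ideas of Martindale~\cite{Ma}, and such operators on semiprime algebras were studied by Bre\v sar and Eremita~\cite{BE}. We include a proof of the form that we need.

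\begin{lemma}\label{lem_rank}
Let $P$ be an ideal of a semiprime algebra $B$. If some nonzero elementary operator on $B$ has finite rank and image in $P$, then $P$ contains a division idempotent of $B$.
\end{lemma}

\begin{proof}
Choose such an operator $E(y)=\sum_{j=1}^la_jyb_j$ with $l$ minimal. For $z\in B$ and $1\le h\le l$, the operator
\[
 y\ \longmapsto\ E(y)zb_h-E(yb_hz)=\sum_{j\ne h}a_jy\,(b_jzb_h-b_hzb_j)
\]
has finite rank and image in $P$. It is shorter than $E$, so it vanishes. For $c=E(y_0)\ne0$ we get $cBc\subset\sum_hcBb_h\subset E(B)$. Thus $cBc$ is finite-dimensional.

Now choose $0\ne c\in P$ with $\dim cBc$ minimal, and take $0\ne d\in cBc$. Since $dBd\subset cBc$, these spaces are equal, and $d=dzd$ for some $z$. Then $e=dz$ is a nonzero idempotent in $P$. We have $eBe\subset(dBd)z$, so $\dim eBe$ is minimal as well. Consequently $xBx=eBe$ for every nonzero $x\in eBe$, and $x$ is invertible in $eBe$.
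\end{proof}

For $y\in R$ and $1\le i<n$ define linear maps $c^y,\mu_i^y:R^{\otimes n}\to R^{\otimes(n-1)}$ by
\begin{align*}
 c^y(a_1\otimes\dots\otimes a_n)&=\tau(ya_n)\,a_1\otimes\dots\otimes a_{n-1},\\
 \mu^y_i(a_1\otimes\dots\otimes a_n)&=a_1\otimes\dots\otimes a_iya_n\otimes\dots\otimes a_{n-1}.
\end{align*}
Take $x=\sum_\sigma u_\sigma\sigma\in W_n(R)$ and close its last strand by an arc labelled $y$. The result lies in $W_{n-1}(R)$, and its coefficient at the identity permutation is
\begin{equation}\label{eq_closure}
 c^y(u_{\mathrm{id}})+\sum_{i<n}\mu_i^y(u_{(i\,n)}).
\end{equation}

\begin{prop}\label{prop_core}
Let $T$ be an ideal of a trace algebra $R$, and let $n\ge1$. Let $Z\subset T^{\otimes n}$ be a nonzero finite-dimensional subspace stable under permutations of the factors. Suppose that for each $u\in Z$ there are $u_1,\dots,u_{n-1}\in Z$ with
\begin{equation}\label{eq_contract}
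 c^y(u)+\sum_{i<n}\mu_i^y(u_i)=0\qquad\text{for all }y\in R .
\end{equation}
Then $T$ contains a division idempotent of $R$.
\end{prop}

\begin{proof}
Let $U$ be the smallest subspace with $Z\subset R^{\otimes(n-1)}\otimes U$. It is finite-dimensional, and $Z\subset U^{\otimes n}$ by symmetry. Let $P\subset T$ be the ideal generated by $U$.

\emph{Claim. For each ideal $Q\not\subset P^\perp$ there is an operator $E(y)=\sum_j a_jyb_j$, with $a_j,b_j\in U$, such that $E(R)\subset U$ and $E(Q)\not\subset Q^\perp$.}

For a set $J$ of tensor positions, let $\pi_J$ denote reduction modulo $Q^\perp$ in these positions. The assumption on $Q$ says that $U\not\subset Q^\perp$, that is, $\pi_{\{n\}}(Z)\ne0$. Choose a maximal $J$ such that $n\in J$ and $\pi_J(Z)\neq0$. Put $J'=J\setminus\{n\}$ and take $u\in Z$ with $\pi_J(u)\ne0$.

The functionals $\tau(y\,\cdot)$ with $y\in Q$ separate the points of $R/Q^\perp$. So $\pi_{J'}c^{y_0}(u)\ne0$ for some $y_0\in Q$. By \eqref{eq_contract}, $\pi_{J'}\mu_i^{y_0}(u_i)\ne0$ for some $i$. By \eqref{eq_perp}, the map $\pi_{J'}\mu_i^{y_0}$ factors through $\pi_{J\cup\{i\}}$. Maximality of $J$ now gives $i\in J'$.

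We can therefore apply linear functionals to all factors of $\mu_i^{y_0}(u_i)$ except the $i$-th and obtain an element outside $Q^\perp$. Let $\phi:R^{\otimes(n-1)}\to R$ be this contraction, and put $E(y)=\phi\mu_i^y(u_i)$. This operator has the required form, and $E(y_0)\notin Q^\perp$. The maps $c^y$ and $\mu_l^y$ with $l\ne i$ do not change the $i$-th factor. Hence $\phi c^y(u)$ and $\phi\mu_l^y(u_l)$ lie in $U$, and \eqref{eq_contract} gives $E(y)\in U$ for all $y$. The claim is proved.

We use the claim three times. First, suppose that $Q^2\subset P^\perp$ and $Q\not\subset P^\perp$. Then $\tau(E(Q)Q)\subset\tau(PQ^2)=0$, a contradiction. Thus $B=R/P^\perp$ is semiprime.

Second, taking $Q=R$ gives $P^2\ne0$, so $P\not\subset P^\perp$ by \eqref{eq_perp}.

Third, taking $Q=P$ gives an elementary operator of finite rank that induces a nonzero operator on $B$. By Lemma~\ref{lem_rank}, some $b\in P$ maps to a division idempotent $\bar b$ of $B$.

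Since $b^2-b\in P^\perp$, we have $b^3=b^2$. So $e=b^2\in P$ is an idempotent lifting $\bar b$. The surjection $eRe\to\bar bB\bar b$ is injective, because $eP^\perp=0$. Hence $e$ is a division idempotent.
\end{proof}

\subsection{Reduction to division idempotents}

Let $q:R\to\overline R=R/S$ be the quotient map. The trace does not descend to $\overline R$ in general, but $q$ still induces a map from $W_n(R)$ to $W_n(\overline R)=\overline R^{\otimes n}\rtimes\Sym_n$.

\begin{prop}\label{prop_top}
The image of $N_n$ in $W_n(\overline R)$ is zero for all $n\ge0$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from $N_0=0$. Let $x\in N_n$, and let $M\subset N_n$ be the span of the elements $\sigma x\sigma'$ with $\sigma,\sigma'\in\Sym_n$. Let $Z\subset R^{\otimes n}$ be the space of identity coefficients of elements of $M$. It is finite-dimensional and stable under permutations, and it contains all coefficients of all elements of $M$. We must show that $q^{\otimes n}(Z)=0$.

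Partial closures of negligible morphisms are negligible. By \eqref{eq_closure} and the induction hypothesis, for each $u\in Z$ there are $u_i\in Z$ such that
\begin{equation}\label{eq_modS}
 q^{\otimes(n-1)}\Big(c^y(u)+\sum_{i<n}\mu_i^y(u_i)\Big)=0\qquad\text{for all }y\in R.
\end{equation}
For $y\in S$ the terms with $\mu_i^y$ drop out. Setting $T=S^\perp$, we obtain
\begin{equation}\label{eq_inT}
 (q^{\otimes(n-1)}\otimes1)(Z)\subset\overline R^{\otimes(n-1)}\otimes T .
\end{equation}
By symmetry, $q^{\otimes n}(Z)\subset q(T)^{\otimes n}$. The map $q$ is injective on $T$ by Lemma~\ref{lem_socle}. So each $u\in Z$ determines a unique $\tilde u\in T^{\otimes n}$ with $q^{\otimes n}(\tilde u)=q^{\otimes n}(u)$. These elements form a finite-dimensional space $\widetilde Z$ stable under permutations.

By \eqref{eq_inT} and the injectivity of $q$ on $T$, the elements $u$ and $\tilde u$ have the same image already under $q^{\otimes(n-1)}\otimes1$. The maps $q^{\otimes(n-1)}c^y$ and $q^{\otimes(n-1)}\mu_i^y$ factor through this map. Hence \eqref{eq_modS} holds for $\tilde u$ and $\tilde u_i$. The expression in parentheses now lies in $T^{\otimes(n-1)}$, so it is zero. Thus $\widetilde Z$ satisfies \eqref{eq_contract}.

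Since $S\cap T=0$, the ideal $T$ contains no division idempotent. Proposition~\ref{prop_core} gives $\widetilde Z=0$.
\end{proof}

\begin{remark}
If a nonzero element of $\kk\Sym_n$ is negligible, Proposition~\ref{prop_top} forces $R=S$. Then $R$ is finite-dimensional and semisimple. For the antisymmetrizer this is the finiteness statement behind the theory of pseudocharacters~\cite{Ta,IKO}.
\end{remark}

Choose a vector space decomposition $R=C\oplus S$. Sorting diagrams by the sets of inputs and outputs of their $C$-labelled strands gives
\begin{equation}\label{eq_W}
 W_n(R)=\bigoplus_{r=0}^n\ \bigoplus_{\sigma,\sigma'}\ \sigma\big(W_r(C)\otimes W_{n-r}(S)\big)\sigma'^{-1}.
\end{equation}
Here $\sigma,\sigma'$ run over coset representatives for $\Sym_n/(\Sym_r\times\Sym_{n-r})$.

\begin{prop}\label{prop_reduce}
In this decomposition,
\[
 N_n=\bigoplus_{r=0}^n\ \bigoplus_{\sigma,\sigma'}\ \sigma\big(W_r(C)\otimes N_{n-r}(S)\big)\sigma'^{-1}.
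\]
The negligible ideal of $\mcC'_R$ is generated by the spaces $N_j(eRe)$, where $j\ge1$ and $e$ runs over division idempotents up to equivalence.
\end{prop}

\begin{proof}
The right side is contained in $N_n$. Conversely, let $0\ne x\in N_n$, and let $r$ be the largest index for which $x$ has a nonzero component in \eqref{eq_W}. It is enough to show that the components with this $r$ lie in the right side. We can then subtract them and use induction on $r$. After multiplying $x$ by permutations, we need only consider $\sigma=\sigma'=1$.

Write that component as $\sum_lx_l\otimes z_l$ with linearly independent $x_l\in W_r(C)$. By Lemma~\ref{lem_socle}, all $z_l$ lie in $W_{n-r}(fRf)$ for some idempotent $f\in S$. Take $h\in W_{n-r}(fRf)$ and close the last $n-r$ strands of $(1\otimes h)x$. The result lies in $N_r$, and our component contributes $\sum_l\Tr(hz_l)x_l$ to it.

A diagram from any other component of $x$ has at most $r$ strands labelled by $C$. So one of its first $r$ inputs lies either on an $S$-labelled strand or on a strand that runs into $h$. In both cases the closure has a label in $S$ and vanishes in $W_r(\overline R)$. Since $W_r(C)\cong W_r(\overline R)$, Proposition~\ref{prop_top} gives $\Tr(hz_l)=0$ for all $l$ and $h$. Thus $z_l\in N_{n-r}(fRf)$, which proves the formula.

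It follows that the spaces $N_j(fRf)$, with $f$ as in Lemma~\ref{lem_socle}, generate the negligible ideal. The object $(+,f)^{\otimes j}$ is a direct sum of objects isomorphic to $\bigotimes_e(+,e)^{\otimes n_e}$, with $e$ running over inequivalent division idempotents. There are no nonzero morphisms between such objects for different tuples $(n_e)$. The endomorphism algebra of one of them is $\bigotimes_eW_{n_e}(eRe)$, with the product trace. The radical of a tensor product of bilinear forms is spanned by the pure tensors with some factor in the corresponding radical. This gives the second assertion.
\end{proof}

\subsection{The case of a division algebra}\label{subsec_division}

For $R=\kk$ the theorem is known, see~\cite{Ra,Pr,BEEO,CEN}. Here is a short proof from standard facts about Specht modules~\cite{Ja,JK}.

\begin{prop}\label{prop_k}
Theorem~\ref{thm_main} holds for $R=\kk$ with $\tau(1)=t\ne0$.
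\end{prop}

\begin{proof}
Let $\Omega=\sum_{\sigma\in\Sym_n}t^{\mathrm{cyc}(\sigma)}\sigma$, where $\mathrm{cyc}$ counts cycles. This element is central, and $\Tr(x)$ is the identity coefficient of $\Omega x$. So $N_n$ is the annihilator of $\Omega$. By Jucys' formula~\cite{Ju}, $\Omega=\prod_j\big(t+\sum_{i<j}(i\,j)\big)$, and $\Omega$ acts on the Specht module $S^\lambda$ by the scalar $\prod_{(i,j)\in\lambda}(t+j-i)$.

In particular, the elements \eqref{eq_relations} are negligible. If $t$ is not an integer, then $\Omega$ is invertible and $N_n=0$. If $p=0$ and $t=m>0$, then $N_n$ is the sum of the blocks of the partitions with more than $m$ rows. This is the ideal generated by $\sfa_{m+1}$. For $t=-m$, exchange rows and columns.

Now let $p>0$ and $t=m=-m'$, where $m,m'>0$ and $m+m'=p$. Let $I$ be the tensor ideal generated by $\sfa_{m+1}$ and $\sfs_{m'+1}$, with components $I_n\subset N_n$. Assume that $I_{n-1}=N_{n-1}$, and let $x\in N_n$.

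If $n\ge m$, consider the antisymmetrizer $\sfa=\sfa_m\big(1-\sum_{i\le m}(i\ n{+}1)\big)$ on the strands $1,\dots,m,n+1$. Close the last strand of $\sfa\,(x\otimes1)\,(n\ n{+}1)\in I_{n+1}$. The first term gives $\sfa_mx$. In each of the other terms an output of $x$ is joined to an input of $x$, so these terms lie in $I_n$ by the assumption. Hence $\sfa_m$ kills $N_n/I_n$. So does $\sfs_{m'}$, if $n\ge m'$.

We claim that any $\kk\Sym_n$-module $M$ with these two properties is a direct sum of Specht modules whose shapes have fewer than $m$ rows and fewer than $m'$ columns. This is clear for $n=0$. For $n>0$, the module $M$ is a quotient of the module induced from its restriction to $\Sym_{n-1}$. By induction and the branching rule, that module is filtered by Specht modules $S^\lambda$, with $\lambda$ obtained by adding one box to a shape of this kind. All hooks of $\lambda$ are shorter than $p$, so $S^\lambda$ is simple and projective. Thus $M$ is a direct sum of such modules. If $\lambda$ has $m$ rows, then $\sfa_mS^\lambda\neq0$, and if it has $m'$ columns, then $\sfs_{m'}S^\lambda\ne0$. The claim follows.

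For the boxes of these shapes we have $0<m+j-i<p$. So $\Omega$ acts invertibly on $N_n/I_n$. It also acts by zero, and therefore $N_n=I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_reduce}, we may assume that $R=D$ is a finite-dimensional division algebra, with center $F$ and unit $e$. Extension of scalars commutes with forming the negligible ideal and with generating tensor ideals. So we can compare the two ideals for $\overline D=D\otimes\kb$, where $\kb$ is the algebraic closure.

Suppose that $F/\kk$ is inseparable. Then $\theta=0$ and $e$ is not integral. The center $F\otimes\kb$ of $\overline D$ has no direct factor $\kb$. By Lemma~\ref{lem_socle}, the ideal $S$ of $\overline D$ has a unit and is semisimple, so it is a semisimple direct factor of $\overline D$. It must therefore be zero. By Proposition~\ref{prop_top}, the negligible ideal is zero.

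Suppose that $F/\kk$ is separable. Then $\theta$ is nondegenerate and $\tau=\theta(t\,\cdot)$ for some $t\in F^\times$. We have $\overline D=\prod_\iota\Mat_d(\kb)$, the product over the $\kk$-embeddings $\iota:F\to\kb$. Accordingly $+\cong\bigoplus_\iota\kb^d\otimes X_\iota$, where $\End(X_\iota)=\kb$ and $\dim X_\iota=\iota(t)$.

If one $\iota(t)$ is an integer, then $t$ is an integer. So Propositions~\ref{prop_reduce} and~\ref{prop_k} show that the negligible ideal is zero unless $e$ is integral. If $e$ is integral, they show that it is generated by the appropriate $\sfa_{m+1}$ or $\sfs_{m+1}$ acting on $X_\iota^{\otimes(m+1)}$, for all $\iota$.

On $\overline D$ the form $\theta$ is the sum of the matrix traces. Hence $g$ is the sum over $\iota$ of the flips of $\kb^d\otimes\kb^d$. For $n\ge 2$, the product $\prod_ig_{i,i+1}^2$ projects $+^n$ onto $\bigoplus_\iota(\kb^d\otimes X_\iota)^{\otimes n}$. On these summands $g_{ij}(i\,j)$ transposes only the factors $X_\iota$. Thus $\sfa_n(e)$ is a direct sum of a zero map and of copies of $\sfa_n$ acting on $X_\iota^{\otimes n}$, with every $\iota$ occurring. The same holds for $\sfs_n(e)$. The morphisms \eqref{eq_relations} are therefore nonzero and generate the negligible ideal.
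\end{proof}

\section{Karoubi envelopes and their classification}\label{sec_karoubi}

\subsection{Product decomposition and dimensions of state spaces}

Write $\mathcal A\boxtimes\mathcal B$ for the additive Karoubi envelope of the $\kk$-linear tensor product of two categories. The description of hom spaces by matchings gives $\Kar(\mcC'_{R_1\times R_2})\simeq\mcC'_{R_1}\boxtimes\mcC'_{R_2}$. Tensor products of nondegenerate pairings are nondegenerate, so also
\begin{equation}\label{eq_product}
 \Kar(\mcC_{R_1\times R_2})\simeq\mcC_{R_1}\boxtimes\mcC_{R_2}.
\end{equation}

For a nonzero integer $t\in\kk$, let $\mcG_t=\Kar(\mcC_\kk)$ with $\tau(1)=t$, and denote its object $+$ by $V$. For example, $\mcG_1$ is the category of finite-dimensional $\Z$-graded vector spaces.

Part (1) of the next proposition is the equivalence \eqref{eq_IK} of~\cite{IK}, whose proof does not need $\alpha_\circ$ to be rational. Part (2) replaces it when $A(+)$ is infinite-dimensional.

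\begin{prop}\label{prop_IK}
\begin{enumerate}
\item Suppose that $\kappa=\dim A(+)$ is finite. Then $+\cong\one^{\oplus\kappa}\oplus X$ in $\Kar(\mcC_\alpha)$, and $R_\alpha=\Mat_\kappa(\kk)\times\mcK$ with $\mcK=\End(X)$. There is a tensor equivalence $\Kar(\mcC_\mcK)\simeq\Kar(\mcC_\alpha)$ taking $+$ to $X$.
\item For any $\alpha$ with $\alpha_\I\ne0$ there is a tensor equivalence $\Kar(\mcC_{R_\alpha})\simeq\mcC_\alpha\boxtimes\mcG_1$.
\end{enumerate}
\end{prop}

\begin{proof}
A full tensor functor into a category with no nonzero negligible morphisms has the negligible ideal as its kernel. So it suffices to find full functors out of $\mcC'_\mcK$ and $\mcC'_{R_\alpha}$ whose images generate the targets.

In (1), dual bases of $\Hom(\one,+)$ and $\Hom(+,\one)$ split off $\one^{\oplus\kappa}$. The complement $X$ has no nonzero morphisms to or from $\one$. Half-intervals vanish on $X$ and $X^*$, so the functor $+\mapsto X$ is full.

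In (2), take $+\mapsto+\boxtimes V$. This functor is full by the pairing of half-intervals used for Theorem~\ref{thm_alpha}. Its image generates, since $\one\boxtimes V$ is an invertible summand of $+\boxtimes V$.
\end{proof}

\emph{From now on $\kk$ is algebraically closed and $\alpha$ is rational.} A block of $\mcK$ that contains a division idempotent is a matrix algebra, by Lemma~\ref{lem_socle}. Call a block \emph{integral with parameter $t$} if it is a matrix algebra on which $\tau$ is $t$ times the matrix trace, for an integer $t$. Write
\[
 \mcK=\mcK_0\times\Mat_{d_1}(\kk)\times\dots\times\Mat_{d_s}(\kk),
\]
where the matrix factors are the integral blocks, with parameters $t_1,\dots,t_s$.

We recall the structure of $\mcG_t$, see~\cite{GM} and~\cite[Sections 1 and 3]{BEEO}. Let $m>0$, with $m<p$ if $p>0$. Then $\mcG_m$ is the semisimplification of the category of tilting modules for $GL_m$. For $p=0$ this is the category of rational representations of $GL_m$. It is semisimple, with simple objects $L_\lambda$ indexed by the \emph{admissible} weights
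\[
 \lambda\in\Z^m,\qquad \lambda_1\ge\dots\ge\lambda_m,\qquad \lambda_1-\lambda_m\le p-m\ \text{ if }p>0 .
\]
The dimension of $L_\lambda$ is given by Weyl's formula. The Grothendieck ring is generated by the exterior powers $\Lambda^jV$ and the inverse of $\Lambda^mV$. The Pieri rule reads
\begin{equation}\label{eq_pieri}
 \Lambda^jV\otimes L_\lambda\cong\bigoplus_\nu L_{\lambda+\nu},
\end{equation}
the sum over those $\nu\in\{0,1\}^m$ with $j$ ones for which $\lambda+\nu$ is admissible. For $p=0$, the category $\mcG_{-m}$ is $\mcG_m$ with the symmetry on $L_\lambda\otimes L_\mu$ multiplied by $(-1)^{|\lambda||\mu|}$, where $|\lambda|=\sum\lambda_i$.

Put $h_t(n)=\dim\End_{\mcG_t}(V^{\otimes n})$. By \eqref{eq_pieri}, $h_m(n)$ counts pairs of standard tableaux with $n$ boxes and the same shape, all of whose intermediate shapes are admissible. For $p=0$ we have $h_{-m}=h_m$.

\begin{theorem}\label{thm_rational}
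There is a tensor equivalence
\begin{equation}\label{eq_dec}
 \Kar(\mcC_\alpha)\simeq\mcC'_{\mcK_0}\boxtimes\mcG_{t_1}\boxtimes\dots\boxtimes\mcG_{t_s},
\end{equation}
and
\[
 \sum_{a,b\ge0}\dim A(+^a-^b)\frac{x^ay^b}{a!\,b!}
 =\exp\big(\kappa x+\kappa y+xy\dim\mcK_0\big)\prod_{i=1}^s\ \sum_{n\ge0}h_{t_i}(n)\frac{(d_i^2xy)^n}{(n!)^2}.
\]
For $p=0$, the category $\Kar(\mcC_\alpha)$ is semisimple if and only if $\mcK$ is semisimple. For $p>0$, it is semisimple if and only if $\mcK_0=0$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm_main} gives $\mcC_{\mcK_0}=\mcC'_{\mcK_0}$. Now \eqref{eq_dec} follows from Proposition~\ref{prop_IK} and \eqref{eq_product}. Under this equivalence, $+$ becomes the direct sum of $\one^{\oplus\kappa}$, the generator of $\mcC'_{\mcK_0}$, and the objects $V^{\oplus d_i}$ of $\mcG_{t_i}$. Expanding $+^a-^b$ shows that the generating function is the product of those for the summands. The second summand contributes $\exp(xy\dim\mcK_0)$, since $\dim W_n(\mcK_0)=n!\,(\dim\mcK_0)^n$.

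If the category is semisimple, then so is the endomorphism algebra $\mcK$. A simple block of $\mcK_0$ contributes a factor $\Kar(\mcC'_\kk)$ with $\tau(1)$ not an integer. For $p=0$ this factor is semisimple~\cite[Th\'eor\`eme 10.5]{De}. For $p>0$ it is not, because $\End(+^p)=\kk\Sym_p$.
\end{proof}

\begin{example}
If $\mcK$ has no integral blocks, for instance if it has no simple blocks, then
\[
 \dim A(+^a-^b)=\sum_{j=0}^{\min(a,b)}\binom aj\binom bj\,j!\,(\dim\mcK)^j\,\kappa^{a+b-2j}.
\]
\end{example}

\subsection{Invertible and linear objects}

To recover $\mcK$ from \eqref{eq_dec}, we need to recognize the summands of $+$ intrinsically. Call an object $Y$ \emph{linear} if $\End(Y\otimes Y)$ is spanned by $\End(Y)^{\otimes2}$ and $\End(Y)^{\otimes 2}s_Y$, where $s_Y$ is the symmetry. Summands of $+$ in $\Kar(\mcC_\mcK)$ are linear. The property is preserved by duality and by tensoring with invertible objects.

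Call a parameter $t$, or an integral block with this parameter, \emph{fermionic} if $p\ne2$ and $t=-m$ for an odd $m>0$, with $m<p$ if $p>0$. Note that $t$ and $-t$ are never both fermionic.

\begin{lemma}\label{lem_G}
\begin{enumerate}
\item The group of invertible objects of $\mcG_t$ has rank one. These objects have dimension $\pm1$, and one of dimension different from $1$ exists if and only if $t$ is fermionic. The object $V$ is invertible if and only if $t=\pm1$.
\item A simple object $L$ of $\mcG_t$ with $\dim\End(L^{\otimes2})=2$ is isomorphic to $V\otimes I$ or $V^*\otimes I$ for an invertible $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $t=m>0$. Indeed, for $p=0$ the change of symmetry leading to $\mcG_{-m}$ keeps the monoidal structure and gives $L_{(1,\dots,1)}$ the dimension $(-1)^m$.

Represent an admissible $\lambda$ by $m$ particles at the distinct sites $\lambda_i-i$ of $\Z/p\Z$. Changing $\lambda_i$ by $\pm1$ gives an admissible weight exactly when it moves the particle to a vacant site. The particles form \emph{runs} of consecutive sites, separated by gaps. For $p=0$ we count the two unbounded gaps as one gap of infinite length. By \eqref{eq_pieri}, the number of runs is $\dim\End(V\otimes L_\lambda)$.

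(1) If $L_\lambda$ is invertible, then $V\otimes L_\lambda$ is simple and there is one run. For $p=0$, the weights with one run give the powers of $\Lambda^mV$.

For $p>0$, the map $\rho(\lambda)=(\lambda_m+p-m,\lambda_1,\dots,\lambda_{m-1})$ permutes the admissible weights and commutes with the operators \eqref{eq_pieri}. So it acts on the Grothendieck ring as multiplication by the class of $J=L_{\rho(0)}$, and $J$ is invertible. The weights with one run are the images of constant weights under powers of $\rho$. Hence they all give invertible objects, and the group is generated by $J$ and $\Lambda^mV$. We have $J^{\otimes m}\cong(\Lambda^mV)^{\otimes(p-m)}$ and $\dim J=\binom{p-1}{p-m}=(-1)^{p-m}$.

Finally, the weight of $V$ has one run exactly when $m=1$ or $m=p-1$.

(2) The object $L=L_\lambda$ is not invertible, so $\lambda$ has at least two runs. Hence $m\ne1,p-1$, and the weight of $V$ has two runs. By semisimplicity, $L\otimes L^*\cong\one\oplus M$ and $V\otimes V^*\cong\one\oplus M'$ with simple $M,M'\not\cong\one$. For any object $Z$,
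\[
 \End(Z\otimes L)\cong\Hom(Z^*\otimes Z,L\otimes L^*).
\]
Taking $Z=V$ shows that $\lambda$ has exactly two runs and that $M\cong M'$. Taking $Z=V^{\otimes2}$ then gives $\dim\End(V^{\otimes2}\otimes L)=\dim\End(V^{\otimes2}\otimes V)$.

Let $a,b$ be the lengths of the runs of $\lambda$, and $c,d$ the lengths of its gaps. We count sequences of two forward moves. The two leading particles can be moved in either order, giving one summand of multiplicity two. Each run of length at least two and each gap of length at least two gives one further summand. So
\[
 \dim\End(V^{\otimes2}\otimes L)=4+(\text{the number of entries of }(a,b,c,d)\text{ that exceed }1).
\]
The sums $a+b$ and $c+d$ are fixed. The right side is therefore smallest exactly when $\min(a,b)=\min(c,d)=1$. This condition holds for $V$, so it holds for $L$.

Thus some isolated particle is adjacent to a gap of length one. Moving it into that gap gives a weight with one run and an invertible object $I$. By \eqref{eq_pieri}, either $L$ is a summand of $V\otimes I$, or $I$ is a summand of $V\otimes L$. Both $V\otimes I$ and $V^*\otimes I$ are simple, so $L$ is isomorphic to one of them.
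\end{proof}

\begin{prop}\label{prop_linear}
The invertible objects of \eqref{eq_dec} are the tensor products of invertible objects of the factors $\mcG_{t_i}$. Every other indecomposable linear object is isomorphic to $(+,e)\otimes I$ or $(+,e)^*\otimes I$, where $e\in\mcK$ is a primitive idempotent and $I$ is invertible.
\end{prop}

\begin{proof}
The factors $\mcG_{t_i}$ are semisimple. So an indecomposable object has the form $Y\boxtimes L$, with $Y$ indecomposable in $\Kar(\mcC'_{\mcK_0})$ and $L=L_1\boxtimes\dots\boxtimes L_s$ simple. Suppose that it is linear. Write $Y=(\varepsilon,e)$ with a sign sequence $\varepsilon$ of minimal length $n$.

If $n=0$, then $Y=\one$ and $\prod_i\dim\End(L_i^{\otimes2})\le2$. A factor of this product equals $1$ exactly when $L_i$ is invertible, and Lemma~\ref{lem_G} finishes this case.

Let $n\ge1$. Let $H$ and $\widehat H$ be the quotients of $\End(\varepsilon)$ and $\End(\varepsilon\varepsilon)$ by the ideals spanned by diagrams with a cap. They are the algebras of labelled sign-preserving permutations. The image $\bar e\in H$ of $e$ is nonzero. Otherwise the identity of $Y$ would factor through a sum of shorter sequences, and $Y$ would be a summand of one of them by the Krull--Schmidt theorem.

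Write $\widehat H=\bigoplus_{j=0}^n\widehat H_j$, where $j$ counts the strands joining the first copy of $\varepsilon$ at the bottom to the second copy at the top. Each $\widehat H_j$ is a bimodule over $H\otimes H$. By linearity, the image of $\End((Y\boxtimes L)^{\otimes2})$ in $\widehat H\otimes\End(L^{\otimes2})$ lies in $(\widehat H_0\otimes1)\oplus(\widehat H_n\otimes s_L)$. The part with $j=0$ shows that $\End(L^{\otimes2})=\kk$, so $L$ is invertible. If $n\ge2$, we also get
\begin{equation}\label{eq_vanish}
 (\bar e\otimes\bar e)\,\widehat H_1\,(\bar e\otimes\bar e)=0 .
\end{equation}

We show that \eqref{eq_vanish} is impossible. The diagrams fixing the first point span a subalgebra $H'=B_1\otimes B_2$ of $H$. Here $B_1$ corresponds to the first strand and $B_2$ to the others. Let $\Pi:H\to H'$ be the $H'$-bimodule projection that discards all other diagrams. Put $M=H\bar eH$ and $M'=\Pi(M)$.

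Any $x\in H$ equals $\sum_\sigma\sigma\,\Pi(\sigma^{-1}x)$, the sum over coset representatives for the stabilizer of the first point. Hence $M\subset HM'$, and $M=M^2\subset MM'$. Applying $\Pi$, we see that $M'$ is a nonzero ideal of $H'$ equal to its square. It therefore contains a primitive idempotent. Since $\kk$ is algebraically closed, we can conjugate this idempotent to one of the form $f=f_1\otimes f_2$.

Choose $x\in M$ with $\Pi(x)=f$. Let $w\in\widehat H_1$ transpose the first points of the two copies of $\varepsilon$. In $(x\otimes x)w(x\otimes x)$, the terms whose permutation exchanges these two points add up to
\[
 (f\otimes f)\,w\,(f\otimes f)=(f\otimes f)\,w\ne0 .
\]
This contradicts \eqref{eq_vanish}, which implies $(M\otimes M)w(M\otimes M)=0$.

So $n=1$, and $Y\boxtimes L$ has the asserted form. It is not invertible, since $\dim\End(Y^{\otimes2})\ge2$. Invertible objects are indecomposable and linear, so they all have $n=0$.
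\end{proof}

\subsection{When two Karoubi envelopes are equivalent}

For a block $B$ of $\mcK$, choose an idempotent $f$ such that $fBf$ is the basic algebra of $B$. Put $X_B=(+,f)$. The algebra $fBf=\End(X_B)$ carries the restricted trace. Call two blocks \emph{similar} if there is a trace-preserving isomorphism or anti-isomorphism between their basic algebras. Call them \emph{similar up to sign} if they are similar after possibly negating the trace on one of them.

\begin{theorem}\label{thm_class}
Let $\alpha,\alpha'$ be rational evaluations over an algebraically closed field, possibly on different alphabets, with Frobenius algebras $\mcK,\mcK'$. Then $\Kar(\mcC_\alpha)$ and $\Kar(\mcC_{\alpha'})$ are tensor equivalent if and only if there is a bijection between the blocks of $\mcK$ and of $\mcK'$ for which one of the following holds.
\begin{enumerate}
\item Neither algebra has a fermionic block, and corresponding blocks are similar.
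\item Both algebras have a fermionic block, and corresponding blocks are similar up to sign.
\end{enumerate}
\end{theorem}

\begin{proof}
We first read these data off the category. By Lemma~\ref{lem_G} and Proposition~\ref{prop_linear}, the number of integral blocks is the rank of the group of invertible objects. A fermionic block exists exactly when some invertible object has dimension different from $1$.

Call a block \emph{small} if it is integral with parameter $\pm1$. Consider the graph whose vertices are the isomorphism classes of noninvertible indecomposable linear objects. Two vertices are joined when there is a nonzero morphism between them. By Proposition~\ref{prop_linear} and \eqref{eq_dec}, each connected component consists of the indecomposable summands of one object $X_B\otimes I$ or $X_B^*\otimes I$. Here $I$ is invertible, and $B$ is a block that is not small and is determined by the component.

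So the blocks that are not small correspond bijectively to the orbits of components under duality and tensoring with invertible objects. The endomorphism algebra of the sum of the objects in a component is the basic algebra of $B$ or its opposite. Its categorical trace is $(\dim I)\tau$.

An equivalence therefore matches the blocks that are not small, up to similarity and sign. It preserves the number of integral blocks, so the numbers of small blocks agree as well. If there is no fermionic block, then $\dim I=1$ for all $I$ and all small blocks have parameter $1$. This proves necessity.

\vspace{0.1in}

For sufficiency, write $\Kar(\mcC_\alpha)$ as the product of the categories $\Kar(\mcC_B)$ over the blocks $B$. Each factor is generated by $X_B$, and also by $X_B^*$, whose endomorphism algebra is the opposite one. So the factor depends only on the similarity class of $B$. This settles (1).

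Now let $t$ be fermionic, and let $I\in\mcG_t$ be invertible of dimension $-1$. There is a tensor functor
\[
 \mcC'_{(B,-\tau)}\boxtimes\mcG_t\longrightarrow\mcC'_{(B,\tau)}\boxtimes\mcG_t
\]
that takes $+$ to $+\boxtimes I$ and is the identity on $\mcG_t$. The same construction with $I^{-1}$ gives an inverse. This equivalence descends to the quotients by negligible morphisms. Hence a fermionic block allows us to negate the trace on any \emph{other} block without changing the category.

In case (2), number the blocks compatibly with the bijection. Suppose that block $i$ of $\mcK$ and block $j$ of $\mcK'$ are fermionic. Use block $i$ to make all the other blocks of $\mcK$ similar to their partners. If $i=j$, we are done, because $t$ and $-t$ are not both fermionic. If $i\ne j$, then block $j$ of $\mcK$ is now fermionic, and we use it to correct the sign of block $i$.
\end{proof}

\begin{example}
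Let $\Sigma=\{a\}$ and $\alpha_\I=0$, and take the circle series $\sum_n\alpha_\circ(a^n)T^n=\lambda+T$. Then $\mcK=\kk[a]/(a^2)$, with $\tau(1)=\lambda$ and $\tau(a)=1$. For every $\lambda$ and in every characteristic, the only relations in $\mcC_\alpha$ are $a^2=0$ and the vanishing of half-intervals. In particular $\dim A(+^n-^n)=2^nn!$. By Theorem~\ref{thm_class}, the Karoubi envelopes for different $\lambda$ are pairwise inequivalent as tensor categories.
\end{example}

\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem[BE]{BE} M.~Bre\v sar and D.~Eremita, \emph{The lower socle and finite rank elementary operators}, Comm. Algebra \textbf{31} (2003), 1485--1497.

\bibitem[BEEO]{BEEO} J.~Brundan, I.~Entova-Aizenbud, P.~Etingof, and V.~Ostrik, \emph{Semisimplification of the category of tilting modules for $GL_n$}, Adv. Math. \textbf{375} (2020), arXiv:2002.01900.

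\bibitem[CEN]{CEN} K.~Coulembier, P.~Etingof, and J.~Newton, \emph{Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups}, arXiv:2502.10598.

\bibitem[De]{De} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[GM]{GM} G.~Georgiev and O.~Mathieu, \emph{Fusion rings for modular representations of Chevalley groups}, Contemp. Math. \textbf{175} (1994), 89--100.

\bibitem[IK]{IK} M.~S.~Im and M.~Khovanov, \emph{One-dimensional topological theories with defects: the linear case}, arXiv:2210.00371.

\bibitem[IKO]{IKO} M.~S.~Im, M.~Khovanov, and V.~Ostrik, \emph{Universal construction in monoidal and non-monoidal settings, the Brauer envelope, and pseudocharacters}, arXiv:2303.02696.

\bibitem[Ja]{Ja} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

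\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[Ju]{Ju} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Decorated one-dimensional cobordisms and tensor envelopes of noncommutative recognizable power series}, arXiv:2010.05730.

\bibitem[KOK]{KOK} M.~Khovanov, V.~Ostrik, and Y.~Kononov, \emph{Two-dimensional topological theories, rational functions and their tensor envelopes}, arXiv:2011.14758.

\bibitem[Ma]{Ma} W.~S.~Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem[MS]{MS} A.~McSween and A.~Savage, \emph{Affine oriented Frobenius Brauer categories}, arXiv:2101.04582.

\bibitem[Me]{Me} E.~Meir, \emph{Interpolations of monoidal categories and algebraic structures by invariant theory}, arXiv:2105.04622.

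\bibitem[Pr]{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR-Izv. \textbf{8} (1974), 727--760.

\bibitem[Ta]{Ta} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991), 281--332.

\end{thebibliography}

\end{document}
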